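\documentclass[reqno,12pt]{amsart}
\usepackage[body={17cm,22cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sQ}{{}^*\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\hv}{\mathsf v}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{The Mordell--Lang problem for Markoff triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

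\begin{abstract}
Whang has described the integral points on curves in the surface $x^2+y^2+z^2=3xyz$. We consider subvarieties of any dimension in any power of this surface. From Vojta's height inequality over $\Q$, a proof of which was recently announced, we deduce that the tuples of Markoff triples on such a subvariety arise from finitely many of them by applying finitely many groups generated by multitwists. In particular, all but finitely many solutions in Markoff numbers of a polynomial system belong to linear recurrence sequences of solutions.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\mathbb A^3_\Q$ be the surface given by
\begin{equation}\label{markoff} x^2+y^2+z^2=3xyz, \end{equation}
and let $\cM$ be the set of its points with positive integer coordinates. These are the Markoff triples, and their entries are the Markoff numbers. The surface carries the group $\Gamma$ of automorphisms generated by

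(a) the Vieta involution $(x,y,z)\mapsto(x,y,3xy-z)$;

(b) the permutations of the coordinates.

A \emph{Dehn twist} is a conjugate in $\Gamma$ of
$$\tau:(x,y,z)\mapsto(x,z,3xz-y).$$
A \emph{multitwist} is an element of $\Gamma^n$ each component of which is a power, possibly trivial, of a Dehn twist. It acts on $M^n$.

Markoff's descent \cite{Ma} shows that $\cM$ is the $\Gamma$-orbit of $(1,1,1)$. One may regard this as a nonlinear form of the theorems of Dirichlet and Mordell--Weil. For tori and abelian varieties, the intersection of a finitely generated group with a subvariety is a finite union of cosets (Laurent \cite{La}, Faltings \cite{Fa}). The following results are known towards a nonlinear form of this statement.

(1) For a curve $V\subset M$, the set $V\cap\cM$ is the union of a finite set and finitely many orbits of multitwists. This is a case of a theorem of Whang \cite[Theorem 1.3]{Wh} on curves in character varieties. He points out the analogy with the linear theory.

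(2) For an automorphism $g$ of an affine variety in characteristic zero, a point $P$ and a subvariety $V$, the integers $j$ with $g^jP\in V$ form the union of a finite set and finitely many arithmetic progressions (Bell \cite{Be}).

(3) Abboud \cite{Ab} has studied intersections of orbits of two loxodromic automorphisms of an affine surface.

The question for orbits under several maps was raised, for commuting maps, by Ghioca, Tucker and Zieve \cite{GTZ}. Scanlon and Yasufuku \cite{SY} have shown that no simple answer holds in general. For the Markoff surface, one is left with two problems.

(A) Describe $V\cap\cM^n$ for an arbitrary subvariety $V\subset M^n$.

(B) Describe the polynomial equations which have infinitely many solutions in Markoff numbers.

\medskip

We solve both problems on the basis of Vojta's main conjecture for rational points over $\Q$ and the real place \cite[Conjecture 3.4.3]{Vo}:

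\smallskip

\noindent{\bf (V)} {\it Let $\mathcal Y$ be a smooth projective variety over $\Q$, with a simple normal crossings divisor $\mathcal D$ and an ample divisor $\mathcal A$. Let $\lambda_{\mathcal D,\infty}$ be a Weil function for $\mathcal D$ at the real place. For each $\varepsilon>0$ one has
$$\lambda_{\mathcal D,\infty}+h_{K_{\mathcal Y}}\le\varepsilon h_{\mathcal A}+O(1)$$
on the rational points outside some proper closed subset.}

\smallskip

A proof of Vojta's conjecture has been announced in \cite{OA}. We have not checked it, and we keep (V) as an explicit hypothesis. No other unproved statement is used.

The answer to Problem (A) is as follows.

\begin{thm}\label{main}
Assume {\rm (V)}. Let $V\subset M^n_\C$ be a closed subvariety. Then $V\cap\cM^n$ is a finite union of sets
$$G_1G_2\cdots G_r\cdot\bP,\qquad 0\le r\le\dim V,$$
where $\bP\in\cM^n$ and each $G_i$ is a subgroup of $\Gamma^n$ generated by finitely many multitwists.
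\end{thm}

The pairs $(P,\tau^jP)$, with $P\in\cM$ and $j\in\Z$, form a typical set of this kind with $r=2$.

A \emph{twist sequence} is a sequence $(m_1(j),\dots,m_n(j))_{j\in\Z}$ whose terms are the $x$-coordinates of $g^j\bP$, for a multitwist $g$ and a point $\bP\in\cM^n$. Each $m_i(j)$ is a linear recurrence sequence (Lemma \ref{conic}). For Problem (B) we obtain:

\begin{cor}\label{numbers}
Assume {\rm (V)}. For any system of polynomial equations with complex coefficients, all but finitely many solutions in Markoff numbers belong to a nonconstant twist sequence of solutions.
\end{cor}

This can be applied to specific equations. The triples $(1,m_1,m_2)$ show that $m_0=3m_1m_2-1$ has infinitely many solutions in Markoff numbers. Coincidences such as $169=13\cdot13$ are of a different nature.

\begin{cor}\label{product}
Assume {\rm (V)}. For each $b\in\Z$, the equation $m_0=m_1m_2+b$ has only finitely many solutions in Markoff numbers with $m_1,m_2>1$.
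\end{cor}

The subvarieties of $M^n$ need not be of log general type, and we do not classify them. We apply (V) to Markoff triples together with the Taylor coefficients of the automorphisms that produce them. This gives a Lie algebra of formal vector fields which governs all algebraic relations. We compute it, and we conclude by a descent.

This Lie algebra is an arithmetic counterpart of Malgrange's Galois groupoid. The division into cases in Proposition \ref{full} follows the work of Casale \cite{Ca} and Cantat--Loray \cite[Theorem D]{CL} on Painlev\'e equations. For generic Painlev\'e equations, Nagloo and Pillay \cite{NP} showed that relations among solutions come from pairs, as in our Proposition \ref{goursat}. The use of ultrapowers for heights goes back to Robinson and Roquette \cite{RR}; see also \cite{BH}. The comparison of Markoff's descent with Euclid's algorithm is classical \cite{Za}.

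\bigskip

{\bf Notation} We write $h$ for the logarithmic Weil height. For a tuple, it is the largest height of an entry. The only singular point of $M$ is the origin, an ordinary double point, and we let $M^\circ=M\setminus\{0\}$. We set
$$p=x/z,\qquad q=y/z,\qquad \omega=d\log p\wedge d\log q.$$
The Hamiltonian vector field of a function $f$ with respect to $\omega$ is $\hv_f$. We let $\Gamma^+$ be the normal subgroup of $\Gamma$ generated by the Dehn twists. Since $\Gamma=\Gamma^+S_3$, it is generated by finitely many of them, and it is transitive on $\cM$. For the basic properties of Markoff triples, see \cite{Ai}.

\bigskip

{\bf Structure of the paper}

In \S\ref{geom} we collect facts on $M$. In \S\ref{heights} we set up heights for sequences of points and deduce from (V) a statement on tangent spaces. A sequence of Markoff triples of large height is either irrational or parabolic. We study one irrational sequence in \S\ref{irr}, relations involving irrational sequences in \S\ref{lie}, and relations among parabolic sequences in \S\ref{parab}. The results stated above are proved in \S\ref{descent}. An appendix recalls some properties of formal Hamiltonian vector fields.

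\section{Geometry of the Markoff surface}\label{geom}

\begin{lem}\label{surface}
Let $k$ be a field of characteristic zero in which $-1$ is not a square.

{\rm(a)} One has $k(M)=k(p,q)$. The form $\omega$ generates the canonical bundle of $M^\circ$, and $\Gamma$ preserves it up to sign.

{\rm(b)} The ring $k[M]$ is factorial.

{\rm(c)} The manifold $M^\circ(\C)$ is simply connected.

{\rm(d)} Its tangent bundle has no flat torsion-free holomorphic connection.
\end{lem}

\begin{proof}
Equation (\ref{markoff}) reads $z=(p^2+q^2+1)/(3pq)$. So the open set $U\subset M$ given by $xyz\ne0$ is isomorphic to the open set $pq(p^2+q^2+1)\neq0$ of the plane. One computes $\omega=-3\,dx\wedge dy/(2z-3xy)$, a multiple of the Poincar\'e residue. This gives (a). The elements $x,y,z$ are prime in $k[M]$ and $k[U]$ is factorial, so Nagata's criterion gives (b).

The set $U$ is the complement of a nodal curve in $\mathbb P^2$. Hence $\pi_1(U(\C))$ is abelian \cite{De}. As the curve contains a line, this group is free abelian, dual to $\C[U]^\times/\C^\times$, which has basis $x,y,z$. Small loops around the lines of $M$ in $x=0$, $y=0$ and $z=0$ give the dual basis. They are contractible in $M^\circ(\C)$, whence (c).

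By (c), a connection as in (d) has a developing map $M^\circ(\C)\to\C^2$, which is a local biholomorphism. Near the origin $M(\C)$ is $\C^2/\pm1$. By Hartogs' theorem we get an even holomorphic germ $(\C^2,0)\to\C^2$ whose Jacobian has no zero outside $0$. The Jacobian then has no zero at all. But the differential of an even map vanishes at $0$.
\end{proof}

By (a), the fields $\hv_x,\hv_y,\hv_z$ generate the tangent bundle of $M^\circ$. We shall also use the theorem of \`El'-Huti (\cite{EH}, see \cite[Theorem A]{CL}): every automorphism of $M_\C$ is an element of $\Gamma$ followed by a change of an even number of signs.

For $t\ge1$ in an ordered field, let $\epsilon_t>1$ be the larger root of $\epsilon^2-3t\epsilon+1$, and put
$$c_t=\frac{9t^2}{9t^2-4},\qquad\text{so that}\quad 1<c_t\le 9/5.$$
On the conic $x=t$ of $M$, the function $X=z-\epsilon_t^{-1}y$ satisfies $X\cdot(z-\epsilon_ty)=-t^2$. It identifies the conic with $\Gm$, and one checks that
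\begin{equation}\label{twist}
X\circ\tau=\epsilon_tX,\qquad \hv_xX=\pm\tfrac13(\epsilon_t-\epsilon_t^{-1})X.
\end{equation}

\begin{lem}\label{conic}
Let $f=x\circ\gamma$ with $\gamma\in\Gamma$, and suppose $f\ne x$. On the conic $x=t$, the function $3f$ is a Laurent polynomial $\alpha X^e+\dots+\beta X^{-e}$ with $e\ge1$ and $\alpha\beta=c_t^e$.
\end{lem}

\begin{proof}
We have $3y=3(X+t^2X^{-1})/(\epsilon_t-\epsilon_t^{-1})$. So the statement holds, with $e=1$, for all the functions $y\circ\tau^j$. Any other $f$ is reached from a triple $(x,y\circ\tau^j,y\circ\tau^{j+1})$ by Vieta moves without backtracking, the first of which replaces $x$. Each move keeps two entries $f_1,f_2$ and replaces the third entry $f_3$ by $f_4$, where $3f_4=(3f_1)(3f_2)-3f_3$. By induction the degree of $f_3$ is less than the sum of those of $f_1$ and $f_2$. Thus degrees add and extreme coefficients multiply.
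\end{proof}

Let $u=(u_1,u_2)$. The derivative of $x^2+y^2+z^2-3xyz$ with respect to $z$ at $(1,1,1)$ is $-1$. So there is a unique point
$$\iota(u)=(1+u_1,\,1+u_2,\,1+\cdots)\in M(\Z[[u]]).$$
We let $\omega_0=\iota^*\omega$.

\begin{lem}\label{jets}
One can attach to each $P\in\cM$ an element $g_P\in\Gamma$ with $g_P(1,1,1)=P$ so that the following holds. Write
$$P(u)=g_P(\iota(u))=(x(u),y(u),z(u))\in M(\Z[[u]]).$$
Then the coefficients of order at most $r$ of $x(u)/x(0)$, $y(u)/y(0)$ and $z(u)/z(0)$ are $O_r((1+h(P))^r)$.
\end{lem}

\begin{proof}
We may suppose that the largest entry of $P$ is at least $5$. Following Cohn \cite{Co}, consider
$$\phi:\mathrm{SL}_2\times\mathrm{SL}_2\to\mathbb A^3,\qquad \phi(A,B)=\tfrac13(\operatorname{tr}A,\operatorname{tr}B,\operatorname{tr}AB).$$
It sends the pair $A=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$, $B=\left(\begin{smallmatrix}3&2\\4&3\end{smallmatrix}\right)$ to $(1,2,5)$, and it is smooth there because the pair is irreducible. Fix $g_{(1,2,5)}$, and lift $g_{(1,2,5)}(\iota(u))$ to a pair $A(u),B(u)\in\mathrm{SL}_2(\Q[[u]])$ with constant terms $A,B$.

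The substitutions $(A,B)\mapsto(A,AB)$ and $(A,B)\mapsto(AB,B)$ induce elements of $\Gamma$, and they give the two ascending steps in the Markoff tree. Take for $g_P$ the product of $g_{(1,2,5)}$, of such steps, and of a permutation. Each coordinate of $3P(u)$ is then the trace of a positive word in $A(u),B(u)$, say of length $\ell$. This trace is a sum of $2^\ell$ products of $\ell$ matrix entries, and each entry has constant term at least $1$. Hence $\ell=O(1+h(P))$. In each product, a coefficient of order at most $r$ is $O_r(\ell^r)$ times the constant term.
\end{proof}

\section{Heights of sequences of points}\label{heights}

From now on we assume (V). Fix a nonprincipal ultrafilter on $\mathbb N$. For a set $S$, let ${}^*S$ be its ultrapower, that is, the set of sequences $(s_l)$ in $S$ up to equality for almost all $l$. Limits and the symbols $O$ and $o$ refer to the ultrafilter.

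Let $T=(T_l)$ be a sequence of positive real numbers tending to infinity. Consider the fields
$$k=\{a\in\sQ: h(a)=o(T)\}\ \subset\ K=\{a\in\sQ:h(a)=O(T)\}.$$
They are ordered. Every element of ${}^*\overline\Q$ which is algebraic over $k$ has height $o(T)$, so $k$ is algebraically closed in $K$. We write $\bar k$ for the algebraic closure of $k$ in ${}^*\overline\Q$. Put
$$\nu(a)=\lim\frac{\log|a|}{T}\quad(a\in K^\times),\qquad \nu(0)=-\infty.$$
Then $-\nu$ is a valuation, trivial on $k$. Let $R\subset K$ be the $k$-algebra of elements whose denominator lies in $k$. It is integrally closed in $K$. For $a\in R\setminus\{0\}$,
\begin{equation}\label{pos}
\nu(a)=\lim h(a)/T\ge0,\quad\text{with equality if and only if }a\in k.
\end{equation}

Let $L\subset K$ be finitely generated over $k$, let $Y$ be a smooth projective model of $L$ over $k$, and let $D$ be a divisor on $Y$. These data descend to a finitely generated field $k_1\subset k$. Choose a morphism $\mathcal Y\to\mathcal B$ of smooth projective $\Q$-varieties with $\Q(\mathcal B)=k_1$ and generic fibre $Y_{k_1}$. Extend $D$ to a divisor $\mathcal D$ on $\mathcal Y$. The inclusion $\Q(\mathcal Y)\subset\sQ$ defines a sequence in $\mathcal Y(\Q)$ of height $O(T)$, which avoids any given proper closed subset for almost all $l$. Let $\lambda_{D,v}$ be the value on this sequence of a Weil function for $\mathcal D$ at the place $v$ \cite[Chapter 2]{BG}.

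The image of the sequence in $\mathcal B$ has height $o(T)$. So a divisor with no horizontal component has Weil functions with $\sum_v|\lambda_v|=o(T)$. Up to errors of this size, which we call \emph{negligible}, the family $(\lambda_{D,v})_v$ does not depend on the choices. We set
$$\hgt(D)=\lim\frac1T\sum_v\lambda_{D,v}.$$
This number is additive in $D$, depends only on the class of $D$, and is nonnegative if $D$ is effective. It is unchanged by pull-back to another model. If $a\in L$ defines a morphism $Y\to\mathbb P^1$, its polar divisor $\dv_\infty a$ has Weil functions $\log\max(1,|a|_v)$. In particular $\hgt$ is positive on ample divisors if $L\ne k$.

Let $a_1,\dots,a_N\in R$ and $L=k(a_1,\dots,a_N)$. A \emph{good model} is a pair $(Y,D)$ as above such that each $a_i$ is a morphism to $\mathbb P^1$, and $D$ is the reduced union of their polar divisors and has simple normal crossings.

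\begin{lem}\label{vojta}
A good model satisfies $\hgt(K_Y+D)\le0$.
\end{lem}

\begin{proof}
Since the $a_i$ lie in $R$, the $\lambda_{D,v}$ with $v$ finite are negligible. Choose $\mathcal D$ with simple normal crossings, apply (V), divide by $T$, and let $\varepsilon$ tend to $0$.
\end{proof}

Let $d$ be the transcendence degree of $L$ over $k$. Consider the $d$-dimensional space
$$\Theta=\{(\partial a_1,\dots,\partial a_N):\partial\in\Der_k(L,\sQ)\}\subset\sQ^N,$$
with the norm $\|w\|=\max_i|w_i|/\max(1,|a_i|)$.

\begin{lem}\label{tangent}
Let $\Phi:\Theta\to\sQ^s$ be an injective $\sQ$-linear map. Suppose that $\Phi$ sends vectors with integer entries to vectors with integer entries, and that its operator norm, from $\|\cdot\|$ to the maximum norm, is at most $e^{o(T)}$. Then the subspace $\Phi(\Theta)$ is defined over $k$.
\end{lem}

\begin{proof}
Take a good model and a nonzero rational $d$-form $\eta$ on $Y$. The Pl\"ucker coordinates of $\Theta$ are the functions $\pi_I=(\bigwedge_{i\in I}da_i)/\eta$ with $|I|=d$. Let $E=\dv\eta+D$. Since $da_i$ is a section of $\Omega^1_Y(\log D)(\dv_\infty a_i)$, we have $\dv\pi_I+E+\sum_{i\in I}\dv_\infty a_i\ge0$ whenever $\pi_I\neq0$. So, up to negligible errors,
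$$\log|\pi_I|_v-\sum_{i\in I}\log\max(1,|a_i|_v)\le\lambda_{E,v}.$$
At the finite places the sum on the left is negligible. Let $\pi'$ be the image of $(\pi_I)$ under $\bigwedge^d\Phi$. The first hypothesis gives $\max|\pi'_J|_v\le\max|\pi_I|_v$ for $v$ finite. The second gives $\log\max|\pi'_J|\le\lambda_{E,\infty}+o(T)$. Summing over all places, the projective height of $\pi'$ is at most $T\hgt(E)+o(T)$. This is $o(T)$ by Lemma \ref{vojta}.
\end{proof}

\section{Relations between Markoff triples I, one irrational triple}\label{irr}

Let $P=(x,y,z)\in{}^*\cM$ with $h(P)=O(T)$. If $z$ is the largest entry, then $xy\le z\le3xy$, so $\nu(z)=\nu(x)+\nu(y)$. The Vieta move replaces $z$ by $z'=(x^2+y^2)/z$, and $\nu(z')=|\nu(x)-\nu(y)|$. Thus the descent performs Euclid's algorithm on the values of $\nu$.

We call $P$ \emph{small}, \emph{parabolic} or \emph{irrational} according as the group generated by $\nu(x),\nu(y),\nu(z)$ has rank $0$, $1$ or $2$. In the parabolic case the algorithm stops. So there is $\gamma\in\Gamma$ such that the $x$-coordinate of $\gamma P$ lies in $k$.

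In the rest of this section $P$ is irrational. Then $\nu(p)$ and $\nu(q)$ are linearly independent over $\Q$, and distinct monomials in $p,q$ have distinct values. Hence $P$ is a generic point of $M$ over $k$. We identify $k(M)$ with $k(P)$, so that $k[M]\subset R$. Let $\delta_1=p\,\partial/\partial p$ and $\delta_2=q\,\partial/\partial q$.

\begin{lem}\label{deriv}
Let $f\in k(M)$. If $\nu(f)\le0$, then $\nu(\delta_if)<0$ for $i=1,2$. If $\nu(f)>0$, then $\nu(\delta_if)=\nu(f)$ for some $i$.
\end{lem}

\begin{proof}
The inequality $\nu(\delta_if)\le\nu(f)$ holds for polynomials in $p,q$, hence for all $f$. Now write $f=cp^aq^b(1+f_1)$ with $c\in k$ and $\nu(f_1)<0$.
\end{proof}

\begin{lem}\label{euclid}
There is $\nu_0>0$ with the following property. There are algebraically independent $s,t\in k[M]$, with $\nu(s)$ and $\nu(t)$ positive and arbitrarily small, which are polynomials in $x,y,z$ of degrees at most $d_s$ and $d_t$, where
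$$d_t\nu(s)+d_s\nu(t)=\nu_0.$$
\end{lem}

\begin{proof}
Let $s,t$ be the two smaller entries at some stage of the descent, with $\nu(s)>\nu(t)$, and let $w$ be the largest. At the start we take $d_s=d_t=1$. Suppose that $w$ has degree at most $d_s+d_t$. The next pair is $(s',t)$, with $s'=3st-w$ and $\nu(s')=\nu(s)-\nu(t)$. We take $d_{s'}=d_s+d_t$. This preserves the displayed sum and the bound on the degree of the largest entry. The two values of $\nu$ stay linearly independent over $\Q$, and they tend to $0$.
\end{proof}

\begin{lem}\label{gcd}
Let $f_1,\dots,f_m\in k[M]$ have no common factor. If $c\in K^\times$ and $cf_i\in R$ for all $i$, then $\nu(c)\ge0$. In particular $k(M)\cap R=k[M]$.
\end{lem}

\begin{proof}
The ideal $(f_1,\dots,f_m)$ has finite codimension $e$ as a $k$-vector space. For $t$ as in Lemma \ref{euclid}, it contains a nonzero polynomial $F(t)$ of degree at most $e$. Then $cF(t)\in R$, so $\nu(c)\ge-e\nu(t)$ by (\ref{pos}). Let $\nu(t)$ tend to $0$.

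If $f_1/f_2\in R$ with $f_1,f_2$ coprime, take $c=1/f_2$. We get $\nu(f_2)\le0$, so $f_2\in k$.
\end{proof}

\begin{prop}\label{closed}
The field $k(M)$ is algebraically closed in $K$.
\end{prop}

\begin{proof}
Suppose that $w\in K\setminus k(M)$ is algebraic over $k(M)$. We may take $w$ integral over $k[M]$, so that $w\in R$. Let $(Y,D)$ be a good model for $x,y,z,w$. The map $\pi:Y\setminus D\to M_k$ is proper and generically finite of degree greater than $1$, and $Y$ is geometrically integral. By Lemma \ref{surface}(c) and purity, $\pi$ is ramified along a prime divisor $E$ of $Y$ which dominates a curve $f=0$, with $f\in k[M]$ prime.

The form $\pi^*\omega$ is regular on $Y\setminus D$, because the singularity of $M$ is canonical. It has at most simple poles along $D$, because it is a wedge of logarithmic differentials. So $\dv(\pi^*\omega)+D\ge E$, and Lemma \ref{vojta} gives $\hgt(E)=0$. We shall prove that $\hgt(E)>0$.

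Take $s,t$ as in Lemma \ref{euclid}, and let $e_s,e_t$ be their degrees as functions on $E$. If a nonzero polynomial $F(s,t)$ vanishes on $E$, it is divisible by $f$, so $\nu(F(s,t))\ge\nu(f)>0$. If $s$ or $t$ were constant on $E$, we could take $F$ of bounded degree. This is impossible once $\nu(s),\nu(t)$ are small. So both are nonconstant on $E$, and we can take $F$ of degree at most $e_t$ in $s$ and at most $e_s$ in $t$. Thus
$$e_t\nu(s)+e_s\nu(t)\ge\nu(f).$$
Put $c=\nu(f)/\nu_0$. After exchanging $s$ and $t$ if necessary, we get $e_t\ge cd_t$.

Let $A$ be an ample divisor on $Y$, and let $D_1$ be the sum of the polar divisors of $x,y,z$. Choose a rational number $\kappa>0$ with $\kappa(D_1.A)\le c/2$. Set $B=E-\kappa A$ and fix an integer $N>|(B.B)|$. None of these choices depends on $t$.

Let $\rho:Y'\to Y$ be a smooth model on which $t$ is a morphism, and let $C$ be the polar divisor of $t$ on $Y'$. Then $C$ is nef, $(C.C)=0$ and $\rho_*C\le d_tD_1$. Hence
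$$(C.\rho^*B)\ge e_t-\kappa d_t(D_1.A)\ge e_t/2\ge1/2.$$
So $\rho^*B+NC$ has positive self-intersection and positive intersection with $C$. By the Riemann--Roch theorem, a positive multiple of it is linearly equivalent to an effective divisor. This gives
$$\hgt(E)\ge\kappa\hgt(A)-N\nu(t).$$
As $\nu(t)$ is arbitrarily small, we obtain $\hgt(E)>0$.
\end{proof}

\section{Relations between Markoff triples II, the Lie algebra}\label{lie}

Let $\bP=(P_1,\dots,P_n)\in{}^*\cM^n$ with $h(\bP)=O(T)$. Lemma \ref{jets}, applied term by term, gives points $P_i(u)\in M(R[[u]])$ with integer coefficients. Let $L_r$ be the field generated over $k$ by their coefficients of order at most $r$, and let $L_\infty=\bigcup_rL_r$. Thus $L_0=k(\bP)$. Derivations of $L_\infty$ act on power series coefficient by coefficient.

For each $i$ we have
\begin{equation}\label{area} d\log p_i(u)\wedge d\log q_i(u)=\pm\omega_0. \end{equation}
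Let $J_i(u)$ be the Jacobian matrix of $(\log p_i(u),\log q_i(u))$. Its determinant is, up to sign, a fixed unit of $\Q[[u]]$. So Lemma \ref{jets} gives:
\begin{equation}\label{jac}
\text{every coefficient $a$ of $J_i(u)$ or of $J_i(u)^{-1}$ satisfies $\nu(a)\le0$.}
\end{equation}

Let $\h$ be the Lie algebra of formal vector fields in $u$, with coefficients in $k$, which preserve $\omega_0$. It carries the $u$-adic topology. Let $\g(\bP)$ be the set of tuples $\xi=(\xi_1,\dots,\xi_n)$ of formal vector fields over $k$ for which there is $\partial_\xi\in\Der_k(L_\infty)$ with
$$\partial_\xi P_i(u)=\xi_iP_i(u)\qquad(1\le i\le n).$$
It is a Lie algebra, since $\partial_{[\xi,\xi']}=-[\partial_\xi,\partial_{\xi'}]$. Applying $\partial_\xi$ to (\ref{area}) shows that $\g(\bP)\subset\h^n$. Let $\g_r$ be its image modulo terms of order greater than $r$.

\begin{prop}\label{span}
The subalgebra $\g(\bP)$ is closed. For each $r$, the map $\xi\mapsto\partial_\xi$ induces an isomorphism
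$$\g_r\otimes_k\sQ\simeq\Der_k(L_r,\sQ).$$
The projection of $\g(\bP)$ to a subset of the factors is the Lie algebra of the corresponding subtuple.
\end{prop}

\begin{proof}
We compute modulo terms of order greater than $r$. Let $\partial\in\Der_k(L_r,\sQ)$. Then $\partial P_i(u)$ is tangent to $M$ along $P_i(u)$. So it equals $\xi_iP_i(u)$ for a unique truncated vector field $\xi_i$ over $\sQ$. We check that the injective map $\Phi:\partial\mapsto(\xi_i)$ satisfies the hypotheses of Lemma \ref{tangent}, the $a_j$ being the coefficients which generate $L_r$.

The components of $\xi_i$ are the first two entries of $Dg_{P_i}^{-1}(P_i(u))\cdot\partial P_i(u)$. As $g_{P_i}^{-1}$ is given by polynomials over $\Z$, the map $\Phi$ preserves integrality. Next, suppose that $|\partial a_j|\le\max(1,|a_j|)$ for all $j$. By Lemma \ref{jets}, the coefficients of $\partial x_i(u)/x_i(u)$ are at most $e^{o(T)}$ in absolute value, and likewise for $y_i$ and $z_i$. The same then holds for $\xi_i\log p_i(u)$ and $\xi_i\log q_i(u)$, and, by (\ref{jac}), for $\xi_i$.

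Thus the image of $\Phi$ is $\g'_r\otimes_k\sQ$ for a $k$-vector space $\g'_r$. Derivations of $L_r$ extend to $L_{r+1}$, so $\g'_{r+1}\to\g'_r$ is surjective. By definition $\g(\bP)=\varprojlim\g'_r$. Hence it is closed, and $\g_r=\g'_r$. For a subtuple, the projection is surjective at each finite order, again because derivations extend. These spaces are finite-dimensional, so it is surjective in the limit.
\end{proof}

We shall use two consequences. The transcendence degree of $k(\bP)$ over $k$ is the dimension of the space of vectors $\xi(0)$ with $\xi\in\g(\bP)$. And an element of $L_\infty$ killed by all $\partial_\xi$ with $\xi(0)=0$ is algebraic over $k(\bP)$.

\begin{prop}\label{full}
If $P$ is irrational, then $\g(P)=\h$.
\end{prop}

\begin{proof}
Write $\g=\g(P)$. The vectors $\xi(0)$ fill the tangent plane. By Proposition \ref{closed},
\begin{equation}\label{rat}
\text{if $a\in L_\infty$ and $\partial_\xi a=0$ whenever $\xi(0)=0$, then $a\in k(M)$.}
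\end{equation}
We pull back tensors on $M$ by $P(u)$ and keep their names. Below, $f,f',f''$ run through $x,y,z$. The field $\hv_f$ becomes, up to sign, the Hamiltonian field of $f(u)$ for $\omega_0$. So its coefficients lie in $R\cap L_\infty$.

For $\xi\in\g$ let $\Delta_\xi=\partial_\xi-\mathcal L_\xi$, where $\mathcal L_\xi$ is the Lie derivative. This is a derivation of the algebra of formal tensors over $L_\infty$, and it commutes with $d$ and with contractions. It kills $f(u)$, $\omega_0$ and $\hv_f$.

We claim that a series $\sigma\in L_\infty[[u]]$ killed by all the $\Delta_\xi$ is the pull-back of an element of $k(M)$. Indeed $\sigma(0)\in k(M)$ by (\ref{rat}), and after subtracting its pull-back we may suppose $\sigma(0)=0$. If $\sigma$ had order $j\ge1$, some $\xi\sigma$ would have order $j-1$, whereas $\partial_\xi\sigma$ has order at least $j$. So $\sigma=0$.

Let $\mathfrak l\subset\mathfrak{sl}_2(k)$ be the algebra of linear parts of the $\xi\in\g$ with $\xi(0)=0$. We suppose $\g\ne\h$ and distinguish two cases.

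\medskip

$\bullet$ Case $\mathfrak l=\mathfrak{sl}_2(k)$. By Lemma \ref{ham}(c), $\g$ preserves a flat torsion-free formal connection $\nabla$ over $k$. It commutes with the $\Delta_\xi$, so these kill the series $(\nabla df)(\hv_{f'},\hv_{f''})$. By the claim, these series come from rational functions on $M$. Their constant terms lie in $R$, so the functions are regular by Lemma \ref{gcd}. Hence $\nabla$ is the pull-back of a regular connection on $M^\circ_k$, which is flat and torsion-free. After embedding a finitely generated field of definition in $\C$, this contradicts Lemma \ref{surface}(d).

\medskip

$\bullet$ Case $\mathfrak l\ne\mathfrak{sl}_2(k)$. Then $\mathfrak l$ normalizes a line in $\mathfrak{sl}_2(k)$: take any line, $\mathfrak l$ or $[\mathfrak l,\mathfrak l]$ according as $\mathfrak l$ has dimension $0$, $1$ or $2$. The adjoint representation is the space of symmetric bilinear forms on the plane. So there is a nonzero such form $s$, with constant coefficients in $k$, which $\mathfrak l$ preserves up to scalars.

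Let $\sigma_{ff'}\in R$ be the constant term of $s(\hv_f,\hv_{f'})$. If $\xi(0)=0$, applying $\Delta_\xi$ gives $\partial_\xi\sigma_{ff'}=b_\xi\sigma_{ff'}$, with $b_\xi\in k$ independent of $f,f'$. By (\ref{rat}), the ratios of the $\sigma_{ff'}$ lie in $k(M)$. Therefore
$$\sigma_{ff'}=c\,S(\hv_f,\hv_{f'}),$$
where $c\in K^\times$ and $S$ is a nonzero regular symmetric form on the tangent bundle of $M^\circ_k$ whose values $S(\hv_f,\hv_{f'})$ have no common factor. Lemma \ref{gcd} gives $\nu(c)\ge0$. Put $S_{ij}=S(\delta_i,\delta_j)$. Then $cS_{ij}$ is the constant term of $s(\delta_i,\delta_j)$, so (\ref{jac}) gives
$$\nu(S_{ij})\le0.$$
As $\omega(\delta_1,\delta_2)=1$, the function $\det(S_{ij})$ is regular on $M^\circ$, hence on the normal surface $M$. It is constant by (\ref{pos}).

Suppose that this constant is nonzero. The Gauss curvature of the metric $S$ is a regular function. In the coordinates $\log p,\log q$ it is a polynomial over $k$ in the $S_{ij}$ and their derivatives, and every term contains a derivative. By Lemma \ref{deriv} it has $\nu<0$, so it vanishes by (\ref{pos}). The Levi-Civita connection then contradicts Lemma \ref{surface}(d).

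Suppose that the constant is zero. Since $k[M]$ is factorial, $S=\varphi\alpha^2$ with $\varphi\in k[M]$ and $\alpha$ a regular $1$-form on $M_k^\circ$. As $\nu(\varphi)\ge0$, we have $\nu(\alpha(\delta_i))\le0$. By Lemma \ref{deriv} the regular function $d\alpha/\omega$ has $\nu<0$, so $\alpha$ is closed. By Lemma \ref{surface}(c) the first algebraic de Rham cohomology group of $M^\circ_k$ vanishes. So $\alpha=dF$ with $F\in k[M]\setminus k$. Then $\nu(F)>0$, and Lemma \ref{deriv} gives $\nu(\alpha(\delta_i))>0$ for some $i$. This is again a contradiction.
\end{proof}

\begin{prop}\label{goursat}
Suppose that $P_1$ is irrational and that $P_1\notin\Gamma P_i$ for $2\le i\le n$. Then $P_1$ is a generic point of $M$ over $k(P_2,\dots,P_n)$.
\end{prop}

\begin{proof}
We argue as in Goursat's lemma. After applying elements of $\Gamma$, we may suppose that $x_i\in k$ whenever $P_i$ is not irrational. For such an $i$, Lemma \ref{jets} shows that $x_i(u)\in k[[u]]$. So $\g(P_i)$ kills this nonconstant series. Any two of its elements then satisfy $\omega_0(\xi,\xi')=0$, hence commute. Thus $\g(P_i)$ is abelian.

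For $i\ge2$ let $\mathfrak k_i$ be the ideal of $\g(\bP)$ given by $\xi_i=0$. By Proposition \ref{full} and Lemma \ref{ham}(a), its first projection is $0$ or $\h$.

Suppose that it is $0$. Then $\xi_i\mapsto\xi_1$ is a continuous surjection $\g(P_i)\to\h$. So $P_i$ is irrational, and this map is an automorphism of $\h$. By Lemma \ref{ham}(b), $\xi_i(0)=0$ implies $\xi_1(0)=0$. Hence $k(P_1,P_i)$ has transcendence degree $2$. Proposition \ref{closed} and Lemma \ref{gcd} now give $k[P_1]=k[P_i]$. Thus $P_1$ is the image of $P_i$ under an automorphism of $M_k$. By \`El'-Huti's theorem and the positivity of the coordinates, $P_1\in\Gamma P_i$. This was excluded.

So every $\mathfrak k_i$ projects onto $\h$. The ideal $\bigcap_i\mathfrak k_i$ contains $[\mathfrak k_2,[\mathfrak k_3,\dots,\mathfrak k_n]]$, and $\h$ is not nilpotent. Hence this ideal is nonzero, and it equals $\h\times0\times\dots\times0$. The statement follows by comparing transcendence degrees.
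\end{proof}

\section{Relations between Markoff triples III, parabolic triples}\label{parab}

For a Markoff number $m$, write $\epsilon_m=\eta_m^{N(m)}$, where $\eta_m$ is the smallest unit of norm $1$ in $\Q(\epsilon_m)$ which exceeds $1$.

\begin{lem}\label{bounded}
The exponents $N(m)$ are bounded.
\end{lem}

\begin{proof}
Otherwise take a sequence $m$ with $N(m)\to\infty$. Let $T=\log m$, and let $P\in{}^*\cM$ have largest entry $m$. Then $\log\eta_m=o(T)$, so the integer $d=(\eta_m-\eta_m^{-1})^2$ lies in $k$. We have
$$9m^2-4=dw^2,$$
where $w=(\epsilon_m-\epsilon_m^{-1})/(\eta_m-\eta_m^{-1})$ is an integer in $K$.

$\bullet$ Suppose that $P$ is irrational, and say $m=z$. By Proposition \ref{closed}, $w\in k(M)$. This is impossible, because the divisor of $3z-2$ is the reduced curve $(x-y)^2+4/9=0$.

$\bullet$ Suppose that $P$ is parabolic. After applying an element of $\Gamma$, we have $x=t\in k$ and $m=f(P)$, with $f$ as in Lemma \ref{conic}. A good model $(Y,D)$ for $x,y,z,w$ is a curve, and $\deg(K_Y+D)\le0$ by Lemma \ref{vojta}. Over $\bar k$, the curve $Y\setminus D$ carries the nonconstant unit $X$. So it is $\Gm$, and its units are monomials. The functions $(3m\pm w\sqrt d)/2$ are mutually inverse units with sum $3m$. So the product of the extreme coefficients of $3m$ is $1$. By Lemma \ref{conic} it is $c_t^e>1$.
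\end{proof}

We return to an arbitrary $T$. The \emph{locus} of a point over a field is its Zariski closure over that field. For $e\in\Z^n$ let $\tau^e=(\tau^{e_1},\dots,\tau^{e_n})$.

\begin{prop}\label{torus}
Suppose that $P_1,\dots,P_n$ are parabolic, with $x$-coordinates $t_i\in k$. There is a subgroup $\Lambda\subset\Z^n$ such that $\tau^e$ preserves the locus of $\bP$ over $k$ for all $e\in\Lambda$, and $h(\tau^{-e}\bP)=o(T)$ for some $e\in{}^*\Lambda$.
\end{prop}

\begin{proof}
Use the coordinates $X_i$ on the conics $x=t_i$. Let $Z\subset\Gm^n$ be the locus of $\bP$ over $\bar k$, and let $d$ be its dimension. It is the base change of the locus over $k$, because $k$ is algebraically closed in $K$.

Let $\xi\in\g(\bP)$. As we saw above, $x_i(u)\in k[[u]]$ and $\xi_ix_i(u)=0$. So $\xi_i(0)$ is a multiple of $\hv_{x_i}(0)$ by an element of $k$. By (\ref{twist}), $\partial_\xi X_i/X_i\in\bar k$. By Proposition \ref{span}, the forms $d\log X_i$ on $Z$ therefore satisfy $n-d$ independent linear relations over $\bar k$. Taking residues on a smooth compactification, we get the same relations among the divisors of the $X_i$. These divisors then satisfy $n-d$ independent relations over $\Z$. So the saturated lattice
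$$A=\{a\in\Z^n: X^a\in\bar k\}$$
has rank $n-d$, and $Z$ is defined by the constancy of the monomials $X^a$ with $a\in A$.

By descent along the conics, $P_i=\tau^{j_i}Q_i$, where $j_i\in{}^*\Z$ and $Q_i\in{}^*\cM$ has largest entry $t_i$. In particular $Q_i$ is small. Divide the indices into classes $C$ according to the field $\Q(\epsilon_{t_i})$. For $i\in C$ write $\epsilon_{t_i}=\eta_C^{N_i}$. By Lemma \ref{bounded}, the $N_i$ are ordinary integers. By (\ref{twist}), a vector $a$ lies in $A$ if and only if
$$\prod_C\eta_C^{s_C}\in\bar k,\qquad\text{where } s_C=\sum_{i\in C}a_iN_ij_i.$$
The conjugates of this unit have logarithms $\sum_C\chi_C(\sigma)s_C\log\eta_C$, where the $\chi_C$ are distinct quadratic characters. So the condition implies $s_C\log\eta_C=o(T)$ for every $C$. The converse holds too, since $\eta_C^{s_C}$ then has trace in $k$. In particular $A=\bigoplus_CA_C$ with $A_C\subset\Z^C$.

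Let $\Lambda_C\subset\Z^C$ be the common kernel of the forms $e\mapsto\sum_{i\in C}a_iN_ie_i$ for $a\in A_C$, and let $\Lambda=\bigoplus_C\Lambda_C$. For $e\in\Lambda$, the map $\tau^e$ fixes each $X^a$ with $a\in A$, so it preserves $Z$.

Choose a complement $\Lambda'_C$ of $\Lambda_C$ in $\Z^C$, and write $j=e+j'$ with $e\in{}^*\Lambda$ and $j'\in\bigoplus_C{}^*\Lambda'_C$. The above forms have no common zero on $\Lambda_C'\setminus\{0\}$. Hence $j'_i\log\eta_C=o(T)$ for $i\in C$. So the triples $\tau^{-e_i}P_i=\tau^{j'_i}Q_i$ are small.
\end{proof}

\section{Descent, and equations in Markoff numbers}\label{descent}

\begin{prop}\label{step}
Let $\bP\in{}^*\cM^n$ with $T=h(\bP)\to\infty$. There is a subgroup $H\subset\Gamma^n$, generated by finitely many multitwists, which preserves the locus of $\bP$ over $\Q$, and such that $h(g\bP)=o(T)$ for some $g\in{}^*H$.
\end{prop}

\begin{proof}
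We may replace $\bP$ by a translate under $\Gamma^n$. So we may suppose that the parabolic $P_i$ have their $x$-coordinate in $k$, and that two irrational $P_i$ in the same $\Gamma$-orbit are equal. Apply Proposition \ref{goursat} to the tuple with repetitions removed. It shows that the locus of $\bP$ over $k$ is a product of three kinds of factors: the small triples, the locus of the parabolic triples, and one diagonal copy of $M$ for each distinct irrational triple.

Let $H$ be the product of the group $\tau^\Lambda$ of Proposition \ref{torus} and of a diagonal copy of $\Gamma^+$ for each factor of the third kind. It preserves the locus over $k$, hence the locus over $\Q$. The element $g$ exists by Proposition \ref{torus} and the transitivity of $\Gamma^+$ on $\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Zariski closure of $V\cap\cM^n$ is defined over $\Q$. By induction on the dimension, it is enough to prove the following. Let $W\subset M^n$ be an irreducible closed $\Q$-subvariety of positive dimension. Then
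\begin{equation}\label{reduce} W\cap\cM^n=G\cdot(Z\cap\cM^n) \end{equation}
for some proper closed $\Q$-subvariety $Z\subset W$ and some group $G$ generated by finitely many multitwists.

Enumerate the multitwists which preserve $W$, and let $G_l$ be generated by the first $l$ of them. Enumerate the proper closed $\Q$-subvarieties of $W$, and let $Z_l$ be the union of the first $l$. Suppose that (\ref{reduce}) fails for every pair $(G_l,Z_l)$. Choose $\bP_l$ of least height in the $G_l$-stable set $(W\cap\cM^n)\setminus G_lZ_l$.

The sequence $\bP=(\bP_l)$ has locus $W$ over $\Q$, and its height tends to infinity. Take $H$ and $g=(g_l)$ as in Proposition \ref{step}. For almost all $l$ we have $H\subset G_l$ and $h(g_l\bP_l)<h(\bP_l)$. This contradicts the choice of $\bP_l$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{numbers}]
Let $\mathbf x:M^n\to\mathbb A^n$ be given by the $x$-coordinates, and let $V$ be the inverse image of the solution set. Consider a solution $\mathbf x(\bQ)$, where $\bQ$ lies in one of the sets $G_1\cdots G_r\cdot\bP$ of Theorem \ref{main}. Leaving aside finitely many solutions, we may suppose $\mathbf x(\bQ)\ne\mathbf x(\bP)$.

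Write $\bQ=g_1\cdots g_s\bP$, where the $g_i$ are multitwists taken first from $G_1$, then from $G_2$, and so on. Put $\bQ_i=g_i\cdots g_s\bP$ and $\bQ_{s+1}=\bP$. Let $i$ be the first index with $\mathbf x(\bQ_i)\ne\mathbf x(\bQ_{i+1})$. All the points $g_i^j\bQ_i$ lie in $G_1\cdots G_r\cdot\bP$, hence in $V$. They give a nonconstant twist sequence of solutions which passes through $\mathbf x(\bQ_i)=\mathbf x(\bQ)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{product}]
By Corollary \ref{numbers}, it suffices to exclude a nonconstant twist sequence of solutions with $m_1(0),m_2(0)>1$. By Lemma \ref{conic} and (\ref{twist}), each nonconstant $m_i(j)$ has the form
$$3m_i(j)=\alpha_i\theta_i^j+\dots+\beta_i\theta_i^{-j},\qquad\alpha_i\beta_i=c_i^{e_i}.$$
Here $e_i\geq1$, $c_i=c_{t_i}$ for a Markoff number $t_i$, and $\theta_i$ is a positive power of $\epsilon_{t_i}$. No Markoff number is divisible by $3$, so $c_i$ has $3$-adic valuation $2$. At least one of $m_1,m_2$ is nonconstant, and hence so is $m_0$.

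$\bullet$ Suppose that only $m_2$ is nonconstant. Comparing extreme terms gives $c_0^{e_0}=m_1^2c_2^{e_2}$. The $3$-adic valuations give $e_0=e_2$. Then the rational number $c_0/c_2$ is a root of $m_1^2$, so it is an integer greater than $1$. This contradicts $1<c_i\le9/5$. The same argument applies if only $m_1$ is nonconstant.

$\bullet$ Suppose that both are nonconstant. Then
$$\theta_0=\theta_1\theta_2,\qquad 9c_0^{e_0}=c_1^{e_1}c_2^{e_2}.$$
If $\theta_1$ and $\theta_2$ generated distinct fields, then $\theta_1/\theta_2$ would be a conjugate of $\theta_0$ other than $\theta_0^{\pm1}$. So the three units generate the same quadratic field. Hence $c_0,c_1,c_2$ have the same nontrivial class in $\Q^\times/\Q^{\times2}$, and $e_0\equiv e_1+e_2 \pmod 2$. But the $3$-adic valuations give $e_0+1=e_1+e_2$.
\end{proof}

\section{Appendix: formal Hamiltonian vector fields}

The facts below are classical, and go back to Lie and Cartan. The space $\h$ is an inverse limit of finite-dimensional vector spaces. A continuous linear map between such spaces has closed image, and it is a homeomorphism if it is bijective.

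\begin{lem}\label{ham}
{\rm(a)} The only closed ideals of $\h$ are $0$ and $\h$.

{\rm(b)} Every element of a proper open subalgebra of $\h$ vanishes at the origin.

{\rm(c)} Let $\g\ne\h$ be a closed subalgebra. Suppose that its values at the origin fill the tangent plane, and that the linear parts of its elements vanishing at the origin fill $\mathfrak{sl}_2(k)$. Then $\g$ preserves a flat torsion-free formal connection over $k$.
\end{lem}

\begin{proof}
In Darboux coordinates $\h=\prod_{j\ge-1}\h_j$, where $\h_j$ corresponds to the homogeneous Hamiltonians of degree $j+2$. Each $\h_j$ is irreducible under $\h_0=\mathfrak{sl}_2(k)$. Hence $[\h_1,\h_j]=\h_{j+1}$ for $j\ge1$. The elements of $\h_{-1}$ act as partial derivatives. So each nonzero one maps $\h_{j+1}$ onto $\h_j$, and no nonzero element of $\h_j$ with $j\geq0$ commutes with all of them. For a subspace $\mathfrak a$, let $\operatorname{gr}\mathfrak a$ be the graded space of lowest terms of its elements. A closed subspace with $\operatorname{gr}\mathfrak a=\bigoplus_j\h_j$ is equal to $\h$.

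(a) If $\mathfrak a$ is a nonzero ideal, differentiating shows that $\operatorname{gr}\mathfrak a$ meets $\h_{-1}$. It then contains every $\h_j$.

(b) If $\mathfrak a$ is an open subalgebra, $\operatorname{gr}\mathfrak a$ contains $\h_j$ for large $j$. If it also meets $\h_{-1}$, it contains every $\h_j$ by descending induction.

(c) If $\operatorname{gr}\g$ met $\h_1$, it would contain $\h_1$, and then every $\h_j$. So it does not meet $\h_1$, and therefore meets no $\h_j$ with $j\ge1$. Thus $\g$ has dimension $5$, and its elements vanishing at the origin form a copy of $\mathfrak{sl}_2(k)$. Let $\mathfrak a$ be an invariant complement, which is the standard representation. The space $[\mathfrak a,\mathfrak a]$ consists of invariants of $\mathfrak{sl}_2(k)$ in $\g$, so it is zero. Hence $\mathfrak a$ is an abelian ideal, and a basis of it is a frame. The connection for which this frame is parallel has the required properties.
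\end{proof}

\end{document}
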